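# Affine Kac–Moody 2-categories act on Heisenberg 2-representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cautis and Licata used categorical vertex operators to make the 2-category of a finite ADE Lie algebra $\mathfrak g$ act on complexes in an integrable Heisenberg 2-representation. We extend this to the Kac–Moody 2-category of the affine algebra $\widehat{\mathfrak g}$, with an explicit complex for the affine generator. We also prove their conjectural formula for all divided powers.

## 1. Results

Let $\Bbbk$ be a field of characteristic zero. Let $\mathfrak g$ be of type ADE, with simple roots $\alpha_i$ $(i\in I)$ and highest root $\theta$, and put $\alpha_0=\delta-\theta$. As in [CL, §2.1], we assume that the affine diagram is simply laced, so $\mathfrak g\ne\mathfrak{sl}_2$.

Let $K$ be an integrable 2-representation of the Heisenberg algebra [CL, §3.2]. Its objects are integers $n$, zero for $n<0$, and its generating 1-morphisms are $\mathsf P_i,\mathsf Q_i$. For $\lambda$ congruent to $\Lambda_0$ modulo the affine root lattice, put
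$$\lambda_i=(\lambda,\alpha_i),\qquad n(\lambda)=\tfrac12\big((\Lambda_0,\Lambda_0)-(\lambda,\lambda)\big).$$
Let $\mathcal K$ be the 2-category with these weights as objects, in which $\mathcal K(\lambda,\mu)$ is the bounded homotopy category of $K(n(\lambda),n(\mu))$. The vertex operators of [CL] are
$$\mathsf E_{i,m}1_\lambda=\bigoplus_l \mathsf P_i^{(l)}\mathsf Q_i^{(1^{l+\lambda_i+1+m})}\langle -l\rangle[l]\ :\ \lambda\to\lambda+\alpha_i+m\delta,$$
with differentials given by caps. Write $\mathsf E_i=\mathsf E_{i,0}$.

**Previous results.** Cautis and Licata prove a list of loop relations for these complexes [CL, Theorem 5.2]. Using Cautis's rigidity theorem [C1], they deduce a 2-functor $\dot{\mathcal U}(\mathfrak g)\to\mathcal K$ for the *finite* type algebra [CL, Theorem 1.1]. They leave the action of affine KLR algebras as a conjecture (§1.3), and note that they assign no functor to $e_0$ (§11.3.1). They also conjecture a formula for $\mathsf E_{i,m}^{(r)}$, checked for $r=2$ (§5.4).

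The introduction of [C1] asserts a lift to $\widehat{\mathfrak g}$ when $K$ is the Fock space. However, the rigidity theorem takes all Chevalley generators as input, and I know of no earlier construction of the affine one. For $\mathfrak{sl}_2$, a different comparison of loop and KLR categorifications is made in [SVV].

**Theorem A.** *For every integrable $K$ there is a graded 2-functor*
$$\dot{\mathcal U}(\widehat{\mathfrak g})\longrightarrow\mathcal K .$$
*It sends the generators $E_i$, $i\in I$, to $\mathsf E_i$, and $F_0$ to the explicit complex (8) below.*

Here $\dot{\mathcal U}(\widehat{\mathfrak g})$ is the Khovanov–Lauda–Rouquier 2-category for a suitable choice of the scalars $t_{ab}$. In types D and E all choices are equivalent.

**Theorem B.** *Let $r\ge1$ and $k=\lambda_i+r+m$. Then $\mathsf E_{i,m}^r1_\lambda\cong\bigoplus_{[r]!}\mathsf E^{(r)}_{i,m}1_\lambda$, where*
$$\mathsf E^{(r)}_{i,m}1_\lambda=\Big(\bigoplus_{\kappa=\nu+(k^r)}\mathsf P_i^{(\nu)}\mathsf Q_i^{(\kappa^t)}\langle-|\nu|\rangle[|\nu|]\Big)\Big\langle-\tbinom r2\Big\rangle\Big[\tbinom r2\Big].$$
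*The sum is over partitions $\nu,\kappa$ with at most $r$ rows and $\kappa_a=\nu_a+k$ for $1\le a\le r$. The components of the differential remove a box from the same row of $\nu$ and $\kappa$, and are nonzero multiples of the cap.*

This is the conjecture of [CL, §5.4]. Their $\mu$ is $\nu^t$ if $k\ge0$ and $\kappa^t$ if $k\le0$.

We do not use the rigidity theorem, and this matters already in finite type. Outside type A, that theorem holds only modulo "transient" 2-morphisms. It also assumes that $\lambda+\alpha_i+\alpha_j$ is a nonzero object whenever $\lambda+\alpha_i$ and $\lambda+\alpha_j$ are (a remark in [C1] says this can be removed). This assumption fails here. For adjacent $i,j$ and $\lambda=\Lambda_0+\alpha_i+\alpha_j-3\delta$, the three values of $n$ are $-1,0,0$.

**Method.** A Wick theorem turns composition of vertex operators into a Hall product of Clifford modules. This product is a Koszul dual version of the preprojective Hall categories (compare [PS], [C2]). We obtain root operators from the standard flop, and check their relations on a dense open set.

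## 2. Quoted results

Let $a$ be a real root. A family $\mathsf Y1_\lambda:\lambda\to\lambda+a$ is an *$\mathfrak{sl}_2$-generator* if it has right and left adjoints $1_\lambda\mathsf Y^*\langle\pm((\lambda,a)+1)\rangle$, and
$$\mathsf Y\mathsf Y^*1_\lambda\cong\mathsf Y^*\mathsf Y1_\lambda\oplus\textstyle\bigoplus_{[(\lambda,a)]}1_\lambda\quad\text{for }(\lambda,a)\ge0,$$
with the symmetric relation for $(\lambda,a)\le0$. Shifts preserve this property.

A *KLR action* on a family $(\mathsf Y_a)$ consists of dots $x$ and crossings $\tau_{ab}:\mathsf Y_a\mathsf Y_b\to\mathsf Y_b\mathsf Y_a$, of degrees $2$ and $-(a,b)$, satisfying the relations of [CLa, §2.3]. The only relation with three distinct colours is the braid relation on $\mathsf Y_a\mathsf Y_b\mathsf Y_c$. We call it $B(a,b,c)$.

**(Q1)** [CL, Propositions 6.2, 6.3, 9.1]. Each $\mathsf E_{i,m}$ is an $\mathfrak{sl}_2$-generator, and it commutes with $\mathsf E_{j,m'}^*$ for $j\ne i$. We write $\mathsf F_i=\mathsf E_i^*$.

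**(Q2)** [CLa, Theorem 1.1]. Suppose that $\mathfrak{sl}_2$-generators $\mathsf Y_a$, indexed by a system of simple roots, carry a KLR action and satisfy $\mathsf Y_a^*\mathsf Y_b\cong\mathsf Y_b\mathsf Y_a^*$ for $a\neq b$. Then they extend to a 2-functor $\dot{\mathcal U}\to\mathcal K$. The other hypotheses of that theorem are integrability, idempotent completeness, finite-dimensional Hom spaces, and $\operatorname{End}^{\le0}(1_\lambda)=\Bbbk\,\mathrm{id}$. They follow from the axioms for $K$.

In $\dot{\mathcal U}$, the sideways crossings of two distinct colours are mutually inverse up to a constant independent of the weight. The second adjunction of a colour is determined by the first adjunction, dot and crossing of that colour [B].

**(Q3)** [ALLR, Theorem 1.1 and §4]. Let $a,b$ be the simple roots of $\mathfrak{sl}_3$. There is a 2-functor $\dot{\mathcal U}(\mathfrak{sl}_3)\to K^b(\dot{\mathcal U}(\mathfrak{sl}_3))$ with $\lambda\mapsto s_a\lambda$. Up to shifts it sends
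$$E_a\mapsto F_a,\qquad E_b\mapsto\operatorname{Cone}(\tau:E_bE_a\to E_aE_b\langle1\rangle).$$
Dots go to dots on the strand of the same colour. The homological shifts are independent of $\lambda$.

**(Q4)** [CK, Lemma 4.5], [CLa, §3]. For an $\mathfrak{sl}_3$-action as in (Q2), $\dim\operatorname{End}^{-2}(E_a^21_\lambda)\le1$. For $a\ne b$, the space $\operatorname{End}^d(F_aE_b1_\lambda)$ vanishes if $d<0$ and has dimension at most one if $d=0$. By adjunction, the latter is the usual bound on $\operatorname{Hom}^{d+1}(E_aE_b,E_bE_a)$. Its proof is formal, as noted in [CL, Lemma 10.2].

**(Q5)** [BKM, §3]. Over the KLR algebra of type $A_2$, the cone in (Q3) resolves the standard module $\Delta$ of the root $a+b$. We have $\operatorname{End}(\Delta)=\Bbbk[x]$, generated by a dot, and the nil-Hecke algebras act on the powers of $\Delta$.

## 3. A Wick theorem and a Hall category

**Signs.** The degree one dots of $K$ anticommute. Since the Dynkin diagram is bipartite, shifting the parity of $\mathsf P_i,\mathsf Q_i$ on one colour class makes all generating 2-morphisms even. In this sense $K$ is an ordinary 2-category. We keep the original parities for bookkeeping, use the Koszul sign rule, and forget parity in $\mathcal K$.

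Transpositions act by *minus* the crossing, as the involution $\Psi$ of [CL, §3.3.2] allows. Thus $\operatorname{Sym}^l\mathsf Q_i=\mathsf Q_i^{(1^l)}$ and $\operatorname{Sym}^l(\mathsf P_i[1])=\mathsf P_i^{(l)}[l]$. For an odd space, $\operatorname{Det}$ denotes its top supersymmetric power, placed in internal degree zero.

Orient the Dynkin diagram. For an $I$-graded vector space $V$, let $G_V=\prod GL(V_i)$, with Lie algebra $\mathfrak{gl}_V$, and let
$$R=R^+\oplus R^-,\qquad R^+=\bigoplus_{i\to j}\operatorname{Hom}(V_i,V_j),\qquad R^-=\bigoplus_{i\to j}\operatorname{Hom}(V_j,V_i).$$
Put $\mathsf Q_V=\bigoplus\mathsf Q_i\otimes V_i$ and $\mathsf P_V=\bigoplus\mathsf P_i\langle-1\rangle\otimes V_i^*$. Matrices of dots form a Lie superalgebra
$$\mathfrak l_V=\mathfrak{gl}_V\oplus R\oplus\mathfrak{gl}_Vc$$
in degrees $0,1,2$, with $R$ odd. It acts on $\mathsf Q_V$, and dually on $\mathsf P_V$.

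The trace form identifies $C_V=U(R\oplus\mathfrak{gl}_Vc)$ with the Clifford algebra over $\Bbbk[\mathfrak{gl}_V]$ of the quadratic form
$$q_\varphi(r)=\sum_{i,j}\epsilon_{ij}\operatorname{tr}(\varphi_ir_{ij}r_{ji}),\qquad \varphi\in\mathfrak{gl}_V,\quad r_{ij}:V_j\to V_i .$$
Here $\epsilon_{ij}=-\epsilon_{ji}$ are the signs in the dot relation. In particular $q_\varphi=0$ for scalar $\varphi$. A *module* means a graded $G_V$-equivariant $C_V$-supermodule.

Define
$$\mathsf N(V)=\operatorname{Sym}(\mathsf P_V[1])\operatorname{Sym}(\mathsf Q_V).$$
Its differential is the sum of all ways to cap one $\mathsf P_V$ with one $\mathsf Q_V$. It squares to zero by supersymmetry, and it commutes with $\mathfrak l_V$.

For $V=V'\oplus V''$, let $\mathfrak u\subset\mathfrak l_V$ be the abelian subalgebra of matrices from $V''$ to $V'$, and let $\mathfrak u_0$ be its degree zero part. Write $C_\bullet$ for Chevalley–Eilenberg chains.

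**Proposition 1.** *There are $(\mathfrak l_{V'}\oplus\mathfrak l_{V''})$-equivariant isomorphisms of complexes*
$$\mathsf N(V')\mathsf N(V'')\cong C_\bullet(\mathfrak u,\mathsf N(V)),$$
*associative for three summands.*

*Proof.* By the relations of $K$, the sideways crossing and the dotted cups give an isomorphism $\mathsf P_{V''}\mathsf Q_{V'}\oplus(\mathfrak u\otimes1)\to\mathsf Q_{V'}\mathsf P_{V''}$. Iterating, $\mathsf Q_{V'}^a\mathsf P_{V''}^b$ is a direct sum over partial matchings of the $\mathsf Q$'s with the $\mathsf P$'s. A matching of size $k$ contributes $\mathfrak u^{\otimes k}\otimes\mathsf P_{V''}^{b-k}\mathsf Q_{V'}^{a-k}$, embedded by $k$ dotted cups and crossings.

All strands here and below can be drawn running from left to right. So no curls or bubbles occur, and we need only isotopy, dot slides and symmetric group relations. In particular $S_a\times S_b$ permutes the summands. Taking coinvariants and multiplying by the outer factors gives
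$$\mathsf N(V')\mathsf N(V'')\cong\operatorname{Sym}(\mathfrak u[1])\otimes\mathsf N(V).$$

The first differential caps a $\mathsf P_{V'}$ with a $\mathsf Q_{V'}$. If the latter is a through strand, we get the $V'$-part of the differential of $\mathsf N(V)$. If it lies on a cup labelled $u\in\mathfrak u$, straightening the zigzag deletes $u$ and applies its transpose $\mathsf P_{V'}\to\mathsf P_{V''}$.

Likewise, the second differential gives the $V''$-part, together with the terms that delete $u$ and apply $u:\mathsf Q_{V''}\to\mathsf Q_{V'}$. The two kinds of cup terms have opposite signs, since they differ by exchanging two shifts $[1]$. Their sum is therefore the Chevalley–Eilenberg differential.

Equivariance follows by sliding dots. For three summands, both composites are given on each term by the diagram of the same matching. ∎

Let $\mathcal H_V$ be the dg category of bounded above complexes of projective modules $C_V\otimes W$. Here $W$ has finite $G_V$-multiplicities, and the scalars $\mathbb G_m\subset G_V$ act on the complex by a single weight. We regard modules as objects of $\mathcal H_V$ through projective resolutions.

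Write $\langle N,M\rangle$ for the $\mathfrak l_V$-coinvariants of $N\otimes M$, so that $\langle N,C_V\otimes W\rangle=(N\otimes W)^{G_V}$. The assignment $M\mapsto\langle-,M\rangle$ is fully faithful. Define the product $M'*M''$ by
$$\langle N,M'*M''\rangle=\langle C_\bullet(\mathfrak u,N),(M'\boxtimes M'')\otimes d\rangle,\qquad d=\operatorname{Det}(\mathfrak u_0[1])^{-1}\otimes\operatorname{Det}(\mathfrak u\cap R^-).$$
It exists because $(N\otimes W)^{L}=(N\otimes\operatorname{Ind}_L^{G_V}W)^{G_V}$ for $L=G_{V'}\times G_{V''}$. Both bracketings of a triple product are computed by the chain complex of the three-step nilradical. So $\mathcal H=\bigoplus\mathcal H_V$ is a monoidal dg category.

Let $P\subset G_V$ and $\mathfrak p\subset\mathfrak l_V$ be the stabilizers of $V'$. For a $P$-module $T$ we have
$$\big(C_\bullet(\mathfrak u_0,T)\otimes\operatorname{Det}(\mathfrak u_0[1])^{-1}\big)^L=C^\bullet(\mathfrak u_0,T)^L\simeq R\Gamma(P,T).$$
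Take derived coinvariants first for $\mathfrak p_{>0}$ and then for $\mathfrak u_0$. This gives, compatibly with induction in stages,
$$M'*M''\simeq R\operatorname{Ind}_P^{G_V}\Big(C_V\otimes_{U(\mathfrak p_{>0})}(M'\boxtimes M'')\otimes\operatorname{Det}(\mathfrak u\cap R^-)\Big).\tag{1}$$

For $v=\dim V$, put $e_i(v)=v_i-\sum_{j\to i}v_j$ and
$$\chi_{\lambda,V}=\bigotimes_i\det(V_i)^{-\lambda_i-e_i(v)}\Big[\sum_i\tbinom{v_i}2\Big].$$
Give this line the parity $\sum_{i\to j}v_i\lambda^j$, where $\lambda-\Lambda_0\equiv\sum\lambda^j\alpha_j$ modulo $\delta$. Comparing exponents, shifts and parities gives
$$\chi_{\lambda+v'',V'}\otimes\chi_{\lambda,V''}\cong\chi_{\lambda,V}\otimes d.\tag{2}$$
Choose these isomorphisms for standard spaces $V$. Their failure of associativity is a $\Bbbk^\times$-valued 3-cocycle on the nerve of the finite root lattice with its dominance order. This poset is directed, so its nerve is contractible. Hence we may choose (2) associatively.

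By Proposition 1,
$$\rho(M)1_\lambda=\langle\mathsf N(V),M\otimes\chi_{\lambda,V}\rangle\,1_{n(\lambda)}$$
is now a dg functor that takes $*$ to composition. Its terms are finite sums, because at most $n(\lambda)$ factors $\mathsf Q$ survive and the weight of the scalars is fixed. If that weight on $M$ is $p$, then $\rho(M)$ maps $\lambda$ to $\lambda+v-p\delta$.

## 4. Relations in the Hall category

A *letter* is a module $\Bbbk[x]\otimes\psi$, where $V\neq0$, $\psi$ is a character of $G_V$, $R$ acts by zero, and $\varphi=x\cdot\mathrm{id}$. Its *dot* is multiplication by $x$. We use two kinds of letters:

- $\mathcal E_{i,m}$ has dimension $\alpha_i$ and $\psi=V_i^{-m}$. It is projective, and $\rho(\mathcal E_{i,m})=\mathsf E_{i,m}$. Put $\mathcal E_i=\mathcal E_{i,0}$.
- $\mathcal X_\beta$, for a positive root $\beta$ of $\mathfrak g$, has dimension $\beta$ and $\psi=\psi_\beta:=\bigotimes\det(V_i)^{e_i(\beta)}$. In particular $\mathcal X_{\alpha_i}=\mathcal E_{i,-1}$.

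Let $w$ be a word of $r$ letters, of dimensions $\beta_1,\dots,\beta_r$ and characters $\psi_1,\dots,\psi_r$. Let $M_w$ be their product. Let $Z_w$ be the variety of triples $(F_\bullet,\varphi,(x_a))$, where $F_\bullet$ is a graded flag in $V$ with subquotients of dimensions $\beta_a$, and $\varphi$ preserves the flag and acts on $F_a/F_{a-1}$ by the scalar $x_a$. It is smooth, and $\pi:Z_w\to\mathfrak{gl}_V$ is proper. By (1),
$$M_w\simeq R\Gamma(Z_w,S_w),\qquad S_w=C/C(R\cap\mathfrak p)\otimes\operatorname{Det}(\mathfrak u\cap R^-)\otimes\bigotimes_a\psi_a.\tag{3}$$
Here $C=\pi^*C_V$, and $\mathfrak p,\mathfrak u$ belong to the flag. The subspace $R\cap\mathfrak p$ is isotropic, so $S_w$ is a vector bundle.

### Proof of Theorem B

For $w=\mathcal E_{i,m}^r$, the map $\pi$ is the Grothendieck–Springer map of $\mathfrak{gl}_r$, and $S_w=\mathcal O\otimes\det^{-m}$. By the classical computation of its cohomology,
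$$\mathcal E_{i,m}^{*r}\simeq\Bbbk[\mathfrak{gl}_r]\otimes_{\Bbbk[x_1,\dots,x_r]^{S_r}}\Bbbk[x_1,\dots,x_r]\otimes{\det}^{-m}\cong\bigoplus_{[r]!}C_V\otimes{\det}^{-m}\Big\langle-\tbinom r2\Big\rangle.\tag{4}$$
Applying $\rho$ gives the decomposition of $\mathsf E^r_{i,m}1_\lambda$, with summand
$$(\mathsf N(V)\otimes{\det}^{-k})^{GL_r}\Big\langle-\tbinom r2\Big\rangle\Big[\tbinom r2\Big].$$
The Cauchy formulas give
$$\mathsf N(V)=\bigoplus_{\nu,\kappa}\mathsf P_i^{(\nu)}\mathsf Q_i^{(\kappa^t)}\langle-|\nu|\rangle[|\nu|]\otimes S_\nu V^*\otimes S_\kappa V .$$
Taking invariants leaves one copy of each term with $\kappa=\nu+(k^r)$.

Let $\nu'$ be $\nu$ with a box removed. Up to nonzero normalizations, the coefficient of the corresponding cap is the partial trace over $V$ of the projector of $S_{\nu'}V\otimes V$ onto $S_\nu V$. This equals $\dim S_\nu V/\dim S_{\nu'}V\ne0$. ∎

### Checking relations generically

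Suppose a nondegenerate quadratic space is a sum of Lagrangians $R^+\oplus R^-$, and $\Lambda$ is a Lagrangian compatible with this decomposition. Then
$$(C/C\Lambda)\otimes\operatorname{Det}(\Lambda\cap R^-)\longrightarrow C/CR^+,\qquad c\otimes\omega\mapsto c\omega,\tag{5}$$
is a nonzero map of simple Clifford modules, hence an isomorphism.

Let $U\subset\mathfrak{gl}_V$ be the open set where $\varphi$ has at least $r$ distinct eigenvalues. "Generically" will mean "over $U$". There $\pi$ is finite, and the flag splits into eigenspaces of $\varphi$. The radical of $q_\varphi$ consists of the block diagonal elements of $R$.

Apply (5) modulo this radical. It identifies $S_w$ with a bundle that does not depend on the order of the letters. So adjacent transpositions give generic isomorphisms $s_a$ between the $M_w$. They satisfy the Coxeter relations and permute the $x_a$.

These identifications are compatible with induction in stages, because determinant lines multiply. Thus, if a morphism $f$ of two-letter words is generically $g(x_1,x_2)s+h(x_1,x_2)$, then $1*f*1$ is given by the same formula in the corresponding positions.

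**Lemma 2.** *Let $w'$ be a rearrangement of $w$. In every internal degree, $\operatorname{Hom}(M_w,M_{w'}[k])=0$ for $k<0$, and a morphism $M_w\to M_{w'}$ that vanishes generically is zero.*

*Proof.* Both $Z=Z_w$ and $Z'=Z_{w'}$ have dimension $n=r+2\dim G_V/P$. Let $T=Z\times_{\mathfrak{gl}_V}Z'$ and $D=\mathfrak{gl}_V\setminus U$.

Over an orbit $G_V/(P\cap P')$ of pairs of flags, the fibre of $T$ is a vector space. It maps to $\Bbbk^r$ by $(x_a)$, with kernel $\mathfrak u_0\cap\mathfrak u_0'=(\mathfrak p_0+\mathfrak p_0')^\perp$. Also
$$\dim G_V/(P\cap P')+\dim(\mathfrak u_0\cap\mathfrak u_0')=2\dim G_V/P.$$
Hence $\dim T\le n$. Over $D$ two of the $x_a$ coincide, so $\dim T|_D\le n-1$.

By Grothendieck duality and the Künneth formula,
$$R\operatorname{Hom}_{\Bbbk[\mathfrak{gl}_V]}(M_w,M_{w'})\simeq R\Gamma(Z\times Z',\mathcal G)[n].$$
Here $\mathcal G$ is $(S_w^\vee\otimes\omega_Z)\boxtimes S_{w'}$ tensored with the Koszul complex of $\pi-\pi'$, placed in degrees $\geq0$. It is a complex of vector bundles, exact off $T$.

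On a smooth variety, local cohomology of a vector bundle vanishes below the codimension of the support. So the displayed complex lies in degrees $\ge0$, and its local cohomology along $D$ lies in degrees $\ge1$.

Since $C_V$ is finite free over $\Bbbk[\mathfrak{gl}_V]$, the bar resolution gives the same bounds for $R\operatorname{Hom}_{C_V}$. Taking $G_V$-invariants is exact. Both claims follow. ∎

### The flop

**Proposition 3.** *Let $\beta\ne\alpha_i$ be a positive root, and put $b=\beta_i$. Let $z$ be the dot on $\mathcal E_i$ minus the dot on $\mathcal X_\beta$. There is a morphism*
$$\sigma_i:\mathcal X_\beta*\mathcal E_i\to\mathcal E_i*\mathcal X_\beta$$
*of degree $-(\beta,\alpha_i)$, generically equal to $\pm z^Ns$ for some $N\in\mathbb Z$, with these properties.*

*(a) If $(\beta,\alpha_i)\ge0$, it is an isomorphism.*

*(b) If $(\beta,\alpha_i)=-1$, its cone is a shift of $\mathcal X_{\beta+\alpha_i}$, and there is a morphism $\sigma_i'$ in the opposite direction with $\sigma_i\sigma_i'=z$.*

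*Proof.* Let $\dim V=\beta+\alpha_i$. Put $W_+=\bigoplus_{i\to j}V_j$, $W_-=\bigoplus_{j\to i}V_j$ and $W=W_+\oplus W_-$, of dimensions $h_+,h_-,h$. Then $h=2b-(\beta,\alpha_i)$ and $e_i(\beta)=b-h_-$.

Write $\varphi=x+\xi$ with $\xi\in\operatorname{End}V_i$, so that $z=\operatorname{tr}\xi$. The varieties of the two words are
$$Z=\{(x,H,\xi):\xi|_H=0\},\qquad Z'=\{(x,L,\xi):\operatorname{im}\xi\subset L\},$$
where $H$ is a hyperplane and $L$ a line in $V_i$. Extend $\psi_\beta$ to $G_V$ by the same formula. As equivariant vector bundles, the sheaves (3) are
$$\begin{aligned}
S&=\Lambda^\bullet\operatorname{Hom}(W,V_i/H)\otimes\operatorname{Det}\operatorname{Hom}(V_i/H,W_-)\otimes(V_i/H)^{h_--b}\otimes\psi_\beta,\\
S'&=\Lambda^\bullet\operatorname{Hom}(L,W)\otimes\operatorname{Det}\operatorname{Hom}(W_+,L)\otimes L^{h_--b}\otimes\psi_\beta .
\end{aligned}$$
They are sums of line bundles $\mathcal O(a)$ pulled back from $\mathbb P^b$, with respectively
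$$-b\le a\le b-(\beta,\alpha_i),\qquad -b+(\beta,\alpha_i)\le a\le b.\tag{6}$$

Each of $Z,Z'$ is $\mathbb A^1\times\operatorname{Tot}\mathcal O(-1)^{b+1}$. So $\mathcal O(a)$ has no higher cohomology for $a\ge-b$. For $b\ge1$, the only higher cohomology of $\mathcal O(-b-1)$ is $\Bbbk[x]\otimes H^b(\mathbb P^b,\mathcal O(-b-1))$.

The two varieties share the open set $Z^\circ=\{\operatorname{rank}\xi=1\}$. There the nondegenerate quotient of $R$ is $\operatorname{Hom}(W,V_i/H)\oplus\operatorname{Hom}(L,W)$. Let $S^+$ be its spinor module for $R^+$, tensored with $\psi_\beta$. By (5), on $Z^\circ$ we have isomorphisms of Clifford modules
$$S\cong S^+\otimes(V_i/H)^{-b}\otimes L^{h_-},\qquad S'\cong S^+\otimes(V_i/H)^{-h_+}\otimes L^{h-b}.$$
The $(h_+-b)$-th power of the isomorphism $\xi:V_i/H\to L$ therefore gives
$$S|_{Z^\circ}\cong S'|_{Z^\circ}.\tag{7}$$
This map is generically $\pm z^{h_+-b}s$. Its degree is $h_--h_++2(h_+-b)=-(\beta,\alpha_i)$.

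*Suppose $b\ge1$.* The complement of $Z^\circ$ has codimension $b+1\ge2$ on both sides, so (7) gives $H^0(S)\cong H^0(S')$. By (6), $S$ has no higher cohomology. Define $\sigma_i$ as the composite $H^0(S)\cong H^0(S')\to R\Gamma(S')$. Part (a) follows from (6).

In case (b), the cone is $H^b(S')[-b]$. Only the summand $\psi_\beta\otimes\det(W_+)^{-1}\otimes L^{b+1}$ contributes, and it gives
$$\Bbbk[x]\otimes\psi_\beta\otimes\det(W_+)^{-1}\otimes\det V_i=\Bbbk[x]\otimes\psi_{\beta+\alpha_i}.$$
On this module $R$ acts by zero, by parity. The entries of $\xi$ also act by zero, since they raise the twist by one. So it is $\mathcal X_{\beta+\alpha_i}$, up to shifts.

*Suppose $b=0$.* Then $Z=Z'=\mathbb A^2$. If $h=0$, the two modules are equal. If $h=1$, choose bases $p$ of $\operatorname{Hom}(W,V_i)$ and $p'$ of $\operatorname{Hom}(V_i,W)$, with $pp'+p'p=\pm z$. The modules have $\Bbbk[x,z]$-bases $v,pv$ and $v',p'v'$, where $p'v=0=pv'$. Up to sign, (7) is $v\mapsto p'v'$, $pv\mapsto\pm zv'$. This is injective with cokernel $\Bbbk[x]v'$, of character $\psi_{\beta+\alpha_i}$.

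Finally, in case (b) choose $j\ne i$ with $V_j\ne0$. The central function $\operatorname{tr}\varphi_i-(b+1)\operatorname{tr}\varphi_j/\dim V_j$ acts as $z$ on both products, and as zero on the cone. So $z$ factors through $\sigma_i$. ∎

When $b=0$, the character plays no role in constructing $\sigma_i$ and $\sigma_i'$. So we also obtain such crossings between $\mathcal E_j$ and $\mathcal E_i$. For orthogonal roots, put $\sigma_i'=\sigma_i^{-1}$.

Call a set of letters *admissible* if it consists of some of the $\mathcal E_i$ and at most one $\mathcal X_\beta$, with $(\beta,\alpha_i)\le0$ for all the $\mathcal E_i$ present. Its dimension vectors form a simple system of finite type.

We will use the following standard *realization* construction. Let $f:\mathcal A\to H^0\mathcal D$ be an additive 2-functor, where $\mathcal D$ is a dg 2-category with cones. Suppose the 1-morphisms in the image have no negative Ext groups. Then $f$ extends to an exact 2-functor on $K^b(\mathcal A)$. Indeed, let $\mathcal D'$ be the full dg sub-2-category on the image. In $H^0\mathcal D'\leftarrow\tau_{\le0}\mathcal D'\to\mathcal D$, the left arrow is a quasi-equivalence, and both arrows respect composition. Now take twisted complexes. This construction is functorial in $(\mathcal A,\mathcal D,f)$, so it commutes with $\rho$.

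**Proposition 4.** *(a) Every admissible set carries a KLR action in $H^0\mathcal H$, with the given dots and with mixed-colour crossings $\sigma,\sigma'$.*

*(b) Fix a nonsimple $\beta$. The isomorphisms $\sigma_i$ with $(\beta,\alpha_i)\ge0$ commute with dots, with the crossings $\tau_{ij}$ among these indices (including $i=j$), and with the crossing on $\mathcal X_\beta*\mathcal X_\beta$.*

*Proof.* First suppose that the powers of each letter involved carry a nil-Hecke action with the given dot. With a suitable sign convention, $s'=1+(x_1-x_2)\tau$ is an involution exchanging $x_1$ and $x_2$.

The generic fibres of $S_w$ are simple. So generically $s'=gs$, for a unit $g$ of $\Bbbk[x_1,x_2,(x_1-x_2)^{-1}]$. The equation $s'^2=1$ forces $g=\pm1$. Changing the sign of $s$ on adjacent copies of one letter preserves the Coxeter relations. We may thus assume that generically
$$\tau=(x_1-x_2)^{-1}(s-1)$$
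on equal letters.

On different letters, the crossings are rational functions of the dots times $s$. The product of two opposite crossings is $1$ or $\pm(x_1-x_2)$. These are the formulas of the polynomial representation of the KLR algebra [R, §3.2]. So the KLR relations hold generically, and so do the identities in (b). By Lemma 2 they hold in $H^0\mathcal H$.

It remains to construct the nil-Hecke actions. For $\mathcal E_{i,m}$, use Demazure operators in (4). For $\mathcal X_\beta$, induct on the height. If $\beta$ is not simple, choose $j$ with $(\beta,\alpha_j)=1$, and put $\gamma=\beta-\alpha_j$. By induction and the argument above, $\{\mathcal E_j,\mathcal X_\gamma\}$ carries a KLR action of type $A_2$.

By Lemma 2, realization applies to this action. By Proposition 3(b), it sends $\Delta$ to a shift of $\mathcal X_\beta$, and the dot on the $\gamma$-strand to $x$. Now use (Q5). ∎

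## 5. Root operators in $\mathcal K$

Put $\mathsf X_\beta=\rho(\mathcal X_\beta)$, of weight $\beta-\delta$. By Proposition 3(b) and induction, it is homotopy equivalent to a bounded complex.

**Lemma 5.** *Any 2-functor $\dot{\mathcal U}(\mathfrak g')\to\mathcal K$ obtained from (Q2), with $\mathfrak g'$ of finite type, extends to $K^b(\dot{\mathcal U}(\mathfrak g'))$.*

*Proof.* By realization and adjunction, it suffices to show that $\operatorname{Hom}^\bullet(1_\lambda,u[k])=0$ for $k\neq0$ and every word $u$ of weight zero. This is clear for the empty word. Induct on the length.

The commutation relations change $u$ only by shorter words. So we may assume that $u=u_-u_+$, with all the $E$'s in $u_+$, of total weight $\gamma$. Adjunction replaces $u_-u_+1_\lambda$ by $u_+u_-1_{\lambda+\gamma}$, and we can reorder again. Repeating this, we reach a weight with $n(\lambda+r\gamma)<0$, where everything vanishes. ∎

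The next lemma is in the spirit of the theory of morphisms of 2-representations in [R, §5].

**Lemma 6.** *Let $\mathsf X$ be a family of 1-morphisms of a fixed weight orthogonal to $\alpha_i$. Suppose $\sigma:\mathsf X\mathsf E_i\cong\mathsf E_i\mathsf X$ commutes with the dot and crossing of $\mathsf E_i$. Then $\mathsf X\mathsf F_i\cong\mathsf F_i\mathsf X$.*

*Proof.* Drop the index $i$. By (Q1), (Q2) and Proposition 4, $\mathsf E$ and $\mathsf F$ define an $\mathfrak{sl}_2$-action. Let $f:\mathsf X\mathsf F\to\mathsf F\mathsf X$ be the mate of $\sigma^{-1}$ under $\mathsf E\dashv\mathsf F$, and let $\mathsf C$ be its cone.

The maps $\sigma$ and $f$ move $\mathsf X$ across any word in $\mathsf E,\mathsf F$. They commute with the dot, the crossing, and the unit and counit of this adjunction. The isomorphisms comparing $\mathsf E\mathsf F$ and $\mathsf F\mathsf E$ are built from these four maps [B]. Taking cones kills the identity summands and gives $\mathsf E\mathsf C\cong\mathsf C\mathsf E$.

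Work on one $\alpha_i$-string, and label its objects by their $\mathfrak{sl}_2$-weights. Let $p\ge0$. Up to shifts, $1_p$ is a summand of $\mathsf E^p\mathsf F^p1_p$, and $1_{-p-2}$ is a summand of $\mathsf F^{p+2}\mathsf E^{p+2}1_{-p-2}$. Hence $\mathsf C1_p$ is a summand of $\mathsf E^p\mathsf C1_{-p}\mathsf F^p$, and $\mathsf C1_{-p}$ is a summand of $\mathsf F^{p+2}\mathsf C1_{p+4}\mathsf E^{p+2}$. Therefore
$$\mathsf C1_{p+4}=0\ \Longrightarrow\ \mathsf C1_{-p}=0\ \Longrightarrow\ \mathsf C1_p=0.$$
Since $1_p=0$ for $p\gg0$, descending induction gives $\mathsf C=0$. ∎

**Proposition 7.** *Each $\mathsf X_\beta$ is an $\mathfrak{sl}_2$-generator, and it commutes with $\mathsf F_i$ whenever $(\beta,\alpha_i)\le0$. Consequently every admissible set defines a 2-functor to $\mathcal K$.*

*Proof.* The last sentence follows from the first by Proposition 4, (Q1) and (Q2), applied on each coset of the relevant root lattice. We induct on the height of $\beta$. For simple $\beta$, the claim is (Q1).

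Otherwise, write $\beta=\gamma+\alpha_j$ with $(\gamma,\alpha_j)=-1$. Then $\mathsf X_\beta$ is a shift of the cone of the crossing $\mathsf X_\gamma\mathsf E_j\to\mathsf E_j\mathsf X_\gamma$. By induction, $\{\mathsf E_j,\mathsf X_\gamma\}$ gives a 2-functor from $\dot{\mathcal U}(\mathfrak{sl}_3)$. Extend it by Lemma 5 and precompose with (Q3). The result sends a Chevalley generator to a shift of $\mathsf X_\beta$. So $\mathsf X_\beta$ is an $\mathfrak{sl}_2$-generator.

If $(\beta,\alpha_i)=0$, apply Proposition 4(b) and Lemma 6.

If $(\beta,\alpha_i)=-1$, then $i\ne j$ and $(\gamma,\alpha_i)\le0$. By induction, $\{\mathsf E_i,\mathsf E_j,\mathsf X_\gamma\}$ gives a 2-functor. Its invertible sideways crossings move $\mathsf F_i$ across $\mathsf X_\gamma\mathsf E_j$ and across $\mathsf E_j\mathsf X_\gamma$. By the mate of the three-colour braid relation, they commute with the crossing between these two words. So $\mathsf F_i$ commutes with its cone. ∎

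## 6. Proof of Theorem A

Define $\mathsf F_01_\lambda=\mathsf X_\theta1_\lambda\langle(\lambda,\theta)\rangle$, of weight $\theta-\delta=-\alpha_0$. To make it explicit, take $\dim V=\theta$ and
$$\mathfrak s=R\oplus\{yc:\textstyle\sum_i\operatorname{tr}y_i=0\}\subset\mathfrak l_V .$$
The Chevalley–Eilenberg resolution of $\mathcal X_\theta=C_V\otimes_{U(\mathfrak s)}\psi_\theta$ gives
$$\mathsf F_01_\lambda=\Big(C_\bullet(\mathfrak s,\mathsf N(V))\otimes\bigotimes_i\det(V_i)^{-\lambda_i}\Big)^{G_V}\langle(\lambda,\theta)\rangle\Big[\sum_i\tbinom{\theta_i}2\Big].\tag{8}$$

Put $\mathsf E_0=\mathsf F_0^*$. By Proposition 7 it is an $\mathfrak{sl}_2$-generator for $\alpha_0$. Give it the nil-Hecke action obtained from that of $\mathsf X_\theta$ by taking mates.

The root $\theta$ is dominant and not simple. So Proposition 3(a) gives isomorphisms
$$\sigma_i:\mathsf F_0\mathsf E_i\xrightarrow{\sim}\mathsf E_i\mathsf F_0\qquad(i\in I).$$
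The shift in the definition of $\mathsf F_0$ makes them of degree zero. Taking adjoints gives $\mathsf F_i\mathsf E_0\cong\mathsf E_0\mathsf F_i$.

By (Q2), it remains to extend the KLR action on $(\mathsf E_i)_{i\in I}$ from Proposition 4 to include $\mathsf E_0$. Define $\tau_{0i}:\mathsf E_0\mathsf E_i\to\mathsf E_i\mathsf E_0$ as the mate of $\sigma_i^{-1}$ under $\mathsf E_0\dashv\mathsf F_0$. It has degree $-(\alpha_0,\alpha_i)$.

**Step 1: two colours, $(\theta,\alpha_i)=0$.** The pair $\{\mathcal E_i,\mathcal X_\theta\}$ is admissible, and $\tau_{0i}$ is a sideways crossing for its 2-functor. So $\tau_{0i}$ is invertible. Put $\tau_{i0}=\tau_{0i}^{-1}$. By Proposition 4(b), these maps commute with the dots and crossings of both colours. This gives all KLR relations in the colours $0,i$.

**Step 2: two colours, $(\theta,\alpha_i)=1$.** Apply Lemma 5 and (Q3) to $\{\mathsf E_i,\mathsf X_{\theta-\alpha_i}\}$. We get an $\mathfrak{sl}_3$-action whose raising generators are shifts of $\mathsf F_i$ and $\mathsf X_\theta$. The dot on $\mathsf X_\theta$ is the given one, since realization commutes with $\rho$.

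The lowering generators are shifts of $\mathsf E_i$ and $\mathsf E_0$, and they also carry a KLR action. Removing a constant homological shift from a generator introduces only Koszul signs, which are absorbed into the signs of the crossings. So $\mathsf E_i,\mathsf E_0$ satisfy the KLR relations, with our dots and some homogeneous crossings $\tau'$.

By (Q4), $\tau'_{ii}$ and $\tau'_{00}$ are proportional to our crossings in each weight. The inhomogeneous nil-Hecke relation then forces equality.

The mate of $\tau'_{0i}$ is a homogeneous isomorphism $\mathsf E_i\mathsf F_0\to\mathsf F_0\mathsf E_i$. By (Q4), any two such isomorphisms are proportional in each weight. Hence
$$\tau_{0i}1_\lambda=c(\lambda)\,\tau'_{0i}1_\lambda\qquad\text{for some }c(\lambda)\in\Bbbk^\times.$$
Put $\tau_{i0}1_\lambda=c(\lambda)^{-1}\tau'_{i0}1_\lambda$. It has degree one, because the two degrees add up to two.

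This rescaling preserves every two-colour relation. In the quadratic relations, and in the braid relations on words $aba$, opposite crossings occur at the same weight and the factors cancel. In the remaining relations, both sides acquire the same factor.

**Step 3: three colours.** Let $i\ne j$ lie in $I$. By Proposition 4(b), moving $\mathsf F_0$ across $\mathsf E_i\mathsf E_j$ commutes with $\tau_{ij}$. The mate of this identity is $B(0,i,j)$. Likewise $B(0,j,i)$ holds. The other four orders follow once we show that
$$B(c,a,b)\iff B(a,b,c).$$

By Steps 1 and 2 and (Q2), each pair of colours gives a 2-functor. By the last statement in (Q2), we may use the same two adjunctions between $\mathsf E_c$ and $\mathsf F_c$ for all pairs containing $c$.

The relation $B(c,a,b)$ says that the crossing $\mathsf E_c\mathsf E_a\mathsf E_b\to\mathsf E_a\mathsf E_b\mathsf E_c$ commutes with $\tau_{ab}$. Under the first adjunction, this says that the sideways crossing
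$$\mathsf E_a\mathsf E_b\mathsf F_c\to\mathsf F_c\mathsf E_a\mathsf E_b$$
commutes with $\tau_{ab}$. That map is invertible, so we may replace it by its inverse.

Up to a constant, which is the same for the orders $ab$ and $ba$, the inverse is the mate of $\mathsf E_a\mathsf E_b\mathsf E_c\to\mathsf E_c\mathsf E_a\mathsf E_b$ under the second adjunction. That this last map commutes with $\tau_{ab}$ is exactly $B(a,b,c)$.

All KLR relations of $\widehat{\mathfrak g}$ now hold, and (Q2) gives the 2-functor $\dot{\mathcal U}(\widehat{\mathfrak g})\to\mathcal K$. ∎
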